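\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tour}{\operatorname{tour}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Equivariant $L^p$-compressions of wreath products\\ and graph products for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using quasi-median graphs, Genevois bounded from below the equivariant $L^p$-compressions of graph products and of wreath products over cubulated groups. We compute these compressions exactly for every $p>2$ and for arbitrary finitely generated lamp-groups and vertex-groups. The answer involves both the actions of these groups on $L^p$-spaces and their actions on Hilbert spaces, and we show by an example that it is not a function of their $L^p$-compressions. The main tool is a Rosenthal inequality for random walks on groups acting on $L^p$-spaces.
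\end{abstract}

\section{Introduction}

The \emph{equivariant $L^p$-compression} $\alpha_p^*(G)$ of a finitely generated group $G$ is the supremum of the $\beta\in[0,1]$ such that $G$ has an affine isometric action on an $L^p$-space with $\|g\cdot 0\|\gtrsim |g|^\beta$ for $g\neq1$. It originates in work of Guentner and Kaminker \cite{GK}. In \cite[Proposition 5.37]{Gen}, Genevois proved a combination theorem for this invariant, for groups acting on quasi-median graphs. His main result on wreath products \cite[Theorem 1.6]{Gen} is deduced from it: if $H$ acts on a CAT(0) cube complex $X$ with an orbit map of compression $\alpha$, then
\begin{equation}\label{eq:old}
\alpha_p^*(G\wr H)\ \geq\ \alpha\cdot TS(X)\cdot\min\left(\frac1p,\alpha_p^*(G)\right).
\end{equation}
Here $TS(X)\in[1/2,1]$ is a travelling salesman constant, which equals $1$ when $H$ is hyperbolic and acts geometrically. If $H$ is moreover non elementary, then \eqref{eq:old} is an equality for $p\in[1,2]$ \cite[Corollary 1.7]{Gen}.

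Other exact formulas with arbitrary factors also stop at $p=2$. Brieussel and Zheng \cite[Theorem 1.6]{BZ} computed $\alpha_p^*(G\wr\Z)$ for $p\in[1,2]$. Antol\'in and Dreesen \cite[Theorem 4.7]{AD} computed the compressions of graph products for $p\in[1,2]$. For $p>2$, in the irreducible case, they obtained
\begin{equation}\label{eq:AD}
\min_v\min\left(\frac1p,\alpha_p^*(G_v)\right)\ \leq\ \alpha_p^*(\Gamma\mathcal G)\ \leq\ \min_v\min\left(\frac12,\alpha_p^*(G_v)\right).
\end{equation}
Further estimates for wreath products appear in \cite{Tes,NP1,NP2,Li,CSV,Gen2}. In particular, Naor and Peres \cite{NP2} computed $\alpha_p^*(\Z\wr H)$ for all $p$ when $H$ has polynomial growth.

This article treats the range $p>2$, and \textbf{we assume $2<p<\infty$ throughout}. It turns out that neither side of \eqref{eq:AD} is the right value in general. The relevant invariant is the following one. By a \emph{cocycle} we mean the orbit map $g\mapsto g\cdot0$ of an affine isometric action.

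\begin{definition}
Let $G$ be a non trivial finitely generated group. Its \emph{mixed compression} $\gamma_p(G)$ is the supremum of the $\beta\geq0$ for which $G$ has an $L^p$-cocycle $b$ and a Hilbert cocycle $c$ satisfying
\begin{equation}\label{eq:mixed}
n^{1/p}\|b(g)\|+n^{1/2}\|c(g)\|\ \gtrsim\ (n|g|)^\beta\qquad\text{for all $n\geq1$ and $g\neq1$.}
\end{equation}
We define $\gamma_p^+(G)$ in the same way, with the extra term $n$ added to the left-hand side.
\end{definition}

\paragraph{Wreath products.} Our main theorem determines the contribution of the lamp-group over any infinite base.

\begin{thm}\label{thm:wreath}
Let $G,H$ be finitely generated groups, with $G$ non trivial and $H$ infinite. Then
$$\alpha_p^*(G\wr H)=\begin{cases}\min\left(\gamma_p(G),\ \alpha_p^*(\Z_2\wr H)\right)&\text{if $H$ is not virtually cyclic,}\\ \gamma_p^+(G)&\text{if $H$ is virtually cyclic.}\end{cases}$$
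\end{thm}

In the setting of \eqref{eq:old}, the constant $TS(X)$ disappears, and we get an equality without assuming hyperbolicity.

\begin{thm}\label{thm:cubical}
Let $G,H$ be as above, and suppose that $H$ acts on a CAT(0) cube complex with an orbit map of compression $\alpha$. Then
$$\alpha_p^*(G\wr H)\geq\min\left(\frac\alpha2,\gamma_p(G)\right).$$
If $\alpha=1$ (for instance, if the action is geometric) and $H$ is not virtually cyclic, then
$$\alpha_p^*(G\wr H)=\gamma_p(G).$$
\end{thm}

\paragraph{Graph products.} The same invariant closes the gap in \eqref{eq:AD}. The compression of a direct product is the minimum of the compressions of its factors, so it suffices to consider graphs which are not joins.

\begin{thm}\label{thm:GP}
Let $\Gamma$ be a finite simplicial graph with at least two vertices which is not a join, and let $\mathcal G$ be a collection of non trivial finitely generated groups indexed by $V(\Gamma)$. Unless $\Gamma\mathcal G$ is infinite dihedral,
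$$\alpha_p^*(\Gamma\mathcal G)=\min_{G\in\mathcal G}\gamma_p(G).$$
\end{thm}

The lower bound holds in the generality of Genevois' combination theorem; see Proposition \ref{prop:QM}.

\paragraph{Comparison with the usual compressions.} The next estimates turn these formulas into numerical statements.

\begin{prop}\label{prop:estimates}
Set $a=\alpha_p^*(G)$ and $h=\alpha_2^*(G)$. If $a\leq1/p$, then $\gamma_p(G)=a$. If $h\geq1/2$, then $\gamma_p(G)=1/2$. In all the other cases,
$$\frac1p<\frac{pa-2h}{p-2+2p(a-h)}\leq\gamma_p(G)\leq\min\left(a,\frac{p-2h}{3p-2-2ph}\right)<\frac12.$$
\end{prop}

For $h=0$, the lower bound corresponds to the non equivariant estimate of \cite[Theorem 3.3]{NP1}.

\begin{cor}\label{cor:half}
Let $G$ be a non trivial finitely generated group. Let $\Lambda$ be either $G\ast\Z$, or $G\wr H$ where $H$ is infinite, not virtually cyclic, and acts geometrically on a CAT(0) cube complex. Then
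\begin{itemize}
\item $\alpha_p^*(\Lambda)=\min(1/p,\alpha_p^*(G))$ if and only if $\alpha_p^*(G)\leq1/p$;
\item $\alpha_p^*(\Lambda)=1/2$ if and only if $\alpha_2^*(G)\geq1/2$;
\item if $\alpha_p^*(\Lambda)>p/(3p-2)$, then $G$ is a-T-menable.
\end{itemize}
\end{cor}

One might hope to simplify Theorem \ref{thm:wreath} by replacing $\gamma_p(G)$ with $\min(1/2,\alpha_p^*(G))$, or $\alpha_p^*(\Z_2\wr H)$ with $\gamma_p(H)$. Both simplifications are false.

\begin{prop}\label{prop:exG}
For every $p>2$, there exists a finitely generated group $G$ with $\alpha_p^*(G)=1/2$ and $\gamma_p(G)<1/2$. Thus $G$ and $\mathbb F_2$ have the same equivariant $L^p$-compression, but $G\wr\mathbb F_2$ and $\mathbb F_2\wr\mathbb F_2$ do not.
\end{prop}

\begin{prop}\label{prop:exH}
For every sufficiently large $p$, there exists a finitely generated group $H$ with $\alpha_p^*(\Z_2\wr H)<\gamma_p(H)$.
\end{prop}

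\paragraph{Strategy.} The difficulty lies in the upper bounds, where Hilbert cocycles of $G$ have to be extracted from an action on an $L^p$-space. The model is Rosenthal's inequality \cite{Ros}: a sum of $n$ independent copies of a centred random variable $\xi$ has $L^p$-norm comparable to $n^{1/p}\|\xi\|_p+n^{1/2}\|\xi\|_2$. Naor and Schechtman \cite{NS} proved related metric inequalities on discrete tori. We prove an inequality of this type for random walks on arbitrary groups, in which the variance is replaced with the norm of a Hilbert cocycle.

\paragraph{Organization of this paper.} Section \ref{sec:mixed} collects elementary properties of $\gamma_p$, and Section \ref{sec:Ros} contains the Rosenthal inequality. We apply it to wreath products in Section \ref{sec:wreath} and to graph products in Section \ref{sec:GP}. Propositions \ref{prop:exG} and \ref{prop:exH} are proved in Section \ref{sec:ex}. Section \ref{sec:open} records what remains open.

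\section{Mixed compression}\label{sec:mixed}

In this section, we fix our conventions and prove Proposition \ref{prop:estimates}. We write $A\lesssim B$ if $A\leq CB$ for some constant $C$, and $A\asymp B$ if both $A\lesssim B$ and $B\lesssim A$. Unless otherwise stated, $C$ may depend on the groups, cocycles and exponents which have been fixed. Our $L^p$-spaces are real and defined over standard $\sigma$-finite measure spaces.

A cocycle $b$ with linear part $\pi$ satisfies $b(gh)=b(g)+\pi(g)b(h)$. Hence $\|b(g^{-1})\|=\|b(g)\|\lesssim|g|$. The following classical facts are used freely.
\begin{itemize}
\item If $g\mapsto\xi_g$ is a map from a group to a Hilbert space and the kernel $\|\xi_g-\xi_h\|$ is left-invariant, then $\|\xi_g-\xi_1\|$ is the norm of a Hilbert cocycle \cite[Appendix C]{BHV}.
\item An affine isometric action on a Hilbert space extends to an $L^p$-space containing it isometrically (see \cite[Lemma 2.3]{NP1} and its proof). So a Hilbert cocycle is also an $L^p$-cocycle.
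\item The \emph{bounded cocycle} $g\mapsto(\delta_g-\delta_1)/\sqrt2\in\ell^2(G)$ has norm $1$ at every $g\neq1$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:estimates}.]
Taking $n=1$ in \eqref{eq:mixed} gives $\gamma_p(G)\leq a$, and letting $n\to\infty$ gives $\gamma_p(G)\leq1/2$. Using only $b$, or only $c$, shows that $\gamma_p(G)$ is at least $\min(1/p,a)$ and at least $\min(1/2,h)$. This settles the first two cases.

Suppose now that $a>1/p$ and $h<1/2$. These assumptions give the two strict inequalities of the statement. Let $\beta\in(1/p,1/2)$, and write $\beta=\theta/p+(1-\theta)/2$. The left-hand side of \eqref{eq:mixed} is at least $n^\beta\|b(g)\|^\theta\|c(g)\|^{1-\theta}$. Therefore \eqref{eq:mixed} can be achieved whenever $\theta a+(1-\theta)h>\beta$; if $h=0$, take for $c$ the bounded cocycle. This condition is equivalent to $\beta<(pa-2h)/(p-2+2p(a-h))$.

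Conversely, suppose that \eqref{eq:mixed} holds for $\beta$. Take $n=\lceil C|g|^{(1-\beta)/(\beta-1/p)}\rceil$. As $\|b(g)\|\lesssim|g|$, the first term can be absorbed into the right-hand side if $C$ is large. We are left with $\|c(g)\|\gtrsim n^{\beta-1/2}|g|^\beta$, so
$$h\geq\beta-\frac{(1/2-\beta)(1-\beta)}{\beta-1/p}.$$
This is equivalent to $\beta\leq(p-2h)/(3p-2-2ph)$.
\end{proof}

Our lower bounds rely on the following observation.

\begin{lemma}\label{lem:sum}
Suppose that $b,c,\beta$ satisfy \eqref{eq:mixed}. If $g_1,\dots,g_m\in G\setminus\{1\}$ and $D=\sum|g_i|$, then
$$\Big(\sum\|b(g_i)\|^p\Big)^{1/p}+\Big(\sum\|c(g_i)\|^2\Big)^{1/2}\gtrsim\left(\frac D{\log 2D}\right)^\beta.$$
If \eqref{eq:mixed} only holds with the extra term $n$, the same is true with the extra term $m$.
\end{lemma}

\begin{proof}
Order the $g_i$ by decreasing length. Since $\sum_{n\leq m}1/n\lesssim\log2D$, some $n\leq m$ satisfies $n|g_n|\gtrsim D/\log 2D$. Apply \eqref{eq:mixed} with this $n$ to each of $g_1,\dots,g_n$, take the average, and use H\"older's inequality.
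\end{proof}

\section{A Rosenthal inequality for cocycles}\label{sec:Ros}

The goal of this section is the following statement.

\begin{thm}\label{thm:Ros}
Let $\Lambda$ be a countable group, $S\subset\Lambda$ a non empty finite subset, and $\mu$ a finitely supported symmetric probability measure on $\Lambda$. Suppose that $M\geq1$ satisfies
\begin{itemize}
\item[(i)] $\mu(s)\geq1/M$ for every $s\in S$;
\item[(ii)] $\sum_g\mu(g)\|c(g)\|^2\leq M\max_{s\in S}\|c(s)\|^2$ for every Hilbert cocycle $c$ of $\Lambda$.
\end{itemize}
Let $W_n=X_1\cdots X_n$ be the random walk with step distribution $\mu$. For every $L^p$-cocycle $b$ and every $n\geq1$,
$$\E\|b(W_n)\|^p\leq C\Big(n^{p/2}\max_{s\in S}\|b(s)\|^p+n\sum_g\mu(g)\|b(g)\|^p\Big),$$
where $C$ depends only on $p$ and $M$.
\end{thm}

In this section, all the implicit constants depend only on $p$ and $M$. Let $\pi$ be the linear part of $b$, acting on $L^p(\Omega)$. By the Banach--Lamperti theorem (see \cite[Section 2]{MS}), there is a non singular action of $\Lambda$ on $\Omega$, with Radon--Nikodym derivatives $J_g$, such that $|\pi(g)f|=J_g^{1/p}\,|f|\circ g^{-1}$. For $r>0$ and $f\geq0$, set
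$$\rho_r(g)f=J_g^{1/r}\,f\circ g^{-1}.$$
Each $\rho_r$ is an action, $\rho_1$ preserves the integral, and $(\rho_r(g)f)^u=\rho_{r/u}(g)(f^u)$. Given a non negative $\sigma\in L^p(\Omega)$, we abbreviate $\sigma_g=\rho_p(g)\sigma$.

We begin by associating a Hilbert cocycle to any such $\sigma$. The idea of translating a bump function by the values of $b$ also appears in \cite{MS}, where it serves to increase the exponent. Here the width of the bump is prescribed by $\sigma$.

\begin{lemma}\label{lem:bump}
For every non negative $\sigma\in L^p(\Omega)$, there exists a Hilbert cocycle $c$ of $\Lambda$ such that, for every $g\in\Lambda$,
\begin{align*}
\int\sigma^{p-2}b(g)^2&\leq4p\|c(g)\|^2+\|b(g)\|^p,\\
\|c(g)\|^2&\lesssim\int\max(\sigma,\sigma_g)^{p-2}\left(b(g)^2+(\sigma-\sigma_g)^2\right).
\end{align*}
\end{lemma}

\begin{proof}
For $x\in\mathbb R$ and $w\geq0$, define $\Psi_{x,w}\in L^2(\mathbb R)$ by $\Psi_{x,w}(t)=(w-|t-x|)_+^{(p-1)/2}$. Its squared norm is $2w^p/p$. Set
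$$\Phi(x,w,w')=\|\Psi_{0,w}-\Psi_{x,w'}\|^2.$$
This function is even in $x$ and positively homogeneous of degree $p$. We claim that
\begin{equation}\label{eq:Phi}
\frac1{4p}w^{p-2}\min(w,|x|)^2\leq\Phi(x,w,w')\lesssim\max(w,w')^{p-2}\left(x^2+(w-w')^2\right).
\end{equation}

The partial derivatives of $\Psi_{x,w}(t)$ in $x$ and $w$ have absolute value $\frac{p-1}2(w-|t-x|)^{(p-3)/2}$ on the support. Because $p>2$, their norms in $L^2(\mathbb R)$ are $\lesssim w^{(p-2)/2}$. Integrating along the segment from $(0,w)$ to $(x,w')$ gives the upper bound.

For the lower bound, assume that $w,x\neq0$. The reflection about $x$ fixes $\Psi_{x,w'}$ and sends $\Psi_{0,w}$ to $\Psi_{2x,w}$, so $\|\Psi_{0,w}-\Psi_{2x,w}\|\leq2\Phi^{1/2}$. For $m=\lceil w/|x|\rceil$, the functions $\Psi_{0,w}$ and $\Psi_{2mx,w}$ are orthogonal. The triangle inequality yields $2(w^p/p)^{1/2}\leq2m\Phi^{1/2}$. As $1/m\geq\min(w,|x|)/2w$, this proves \eqref{eq:Phi}.

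Now define $\xi_g\in L^2(\Omega\times\mathbb R)$ by $\xi_g(\omega,\cdot)=\Psi_{b(g)(\omega),\sigma_g(\omega)}$. Then
$$\|\xi_g-\xi_h\|^2=\int\Phi\left(|b(g)-b(h)|,\sigma_g,\sigma_h\right).$$
Replacing $(g,h)$ with $(kg,kh)$ applies $\rho_p(k)$ to the three arguments of $\Phi$. By homogeneity, it applies $\rho_1(k)$ to the integrand, so the kernel is left-invariant. Hence there is a Hilbert cocycle with $\|c(g)\|^2=\int\Phi(b(g),\sigma,\sigma_g)$. We conclude by \eqref{eq:Phi} and the inequality $w^{p-2}x^2\leq w^{p-2}\min(w,|x|)^2+|x|^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ros}.]
We may assume that $n\geq2$. Set $r=p/2$ and
$$L=\max_{s\in S}\|b(s)\|,\qquad B^p=\sum_g\mu(g)\|b(g)\|^p,\qquad V=\sum_g\mu(g)b(g)^2\in L^r(\Omega).$$
Consider the random functions $Q_m=\sum_{i=0}^{m-1}\rho_r(W_i)V$. Let $T\geq1$ be a random integer, independent of the walk, with $\Prob(T>k)=(1-1/n)^k$. Set $Q=Q_T$ and $q=\max(1,r-1)$, so that $1\leq q<r$. Finally, define
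$$\sigma=(\E Q^q)^{1/2q}\qquad\text{and}\qquad I=\int\sigma^{p-2}V,$$
where the expectation is taken pointwise on $\Omega$. By Jensen's inequality, $\int\sigma^p\leq\E\|Q\|_r^r\leq\E(T^r)\|V\|_r^r$. So $\sigma\in L^p(\Omega)$ and $I$ is finite.

\begin{claim}\label{claim:mart}
$\E\|b(W_n)\|^p\lesssim nI+nB^p$.
\end{claim}

We use the martingale decomposition from the proof of \cite[Theorem 2.1]{NP1}. Set $v=\E b(X_1)$ and
$$F=\sum_{i=1}^n\pi(W_{i-1})\left(b(X_i)-v\right),\qquad F'=\sum_{i=1}^n\pi(W_n^{-1}W_i)\left(b(X_i^{-1})-v\right).$$
The cocycle relation gives $2b(W_n)=F-\pi(W_n)F'+v-\pi(W_n)v$. Since $\mu$ is symmetric, $F$ and $F'$ have the same law. Thus $\E\|b(W_n)\|^p\lesssim\E\|F\|^p+B^p$.

For almost every $\omega$, the sum $F(\omega)$ is a real martingale whose conditional variances add up to at most $Q_n(\omega)$. Real martingale differences $d_i$ satisfy the Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bur}:
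$$\E\Big|\sum d_i\Big|^p\lesssim\E\Big(\sum\E(d_i^2\mid\mathcal F_{i-1})\Big)^{p/2}+\sum\E|d_i|^p.$$
Integrating over $\Omega$, we get $\E\|F\|^p\lesssim\E\int Q_n^r+nB^p$.

Non negative numbers satisfy $(\sum_ia_i)^r\leq r\sum_ia_i(\sum_{j\geq i}a_j)^{r-1}$. Use this with $a_i=\rho_r(W_i)V$, and apply $\rho_1(W_i^{-1})$ to the $i$-th term. This gives
$$\E\int Q_n^r\leq r\sum_{i=0}^{n-1}\int V\,\E Q_{n-i}^{r-1}\leq rn\int V\,\E Q_n^{r-1}.$$
Since $\Prob(T\geq n)\geq1/e$ and $r-1\leq q$, we have $\E Q_n^{r-1}\leq e\,\E Q^{r-1}\leq e\,\sigma^{p-2}$. The claim follows.

\begin{claim}\label{claim:energy}
Set $D(g)=\int\max(\sigma,\sigma_g)^{p-2}(\sigma-\sigma_g)^2$. Then
$$\frac1n\|\sigma\|^p+\sum_g\mu(g)D(g)\lesssim I.$$
\end{claim}

If $T=1$ then $Q=V$. Conditionally on $T>1$ and $X_1=g$, the function $Q-V$ has the law of $\rho_r(g)Q$. Therefore
$$\sigma^{2q}-\Big(1-\frac1n\Big)\sum_g\mu(g)\sigma_g^{2q}=\E\left(Q^q-(Q-V)^q\right)\leq qV\,\E Q^{q-1}\leq qV\sigma^{2q-2}.$$
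Multiplying by $\sigma^{p-2q}$ and integrating, we find
$$\frac1n\|\sigma\|^p+\Big(1-\frac1n\Big)\sum_g\mu(g)\int(\sigma^{2q}-\sigma_g^{2q})\sigma^{p-2q}\leq qI.$$
By applying $\rho_1(g^{-1})$ to each integrand and using the symmetry of $\mu$, we see that the sum equals
$$\frac12\sum_g\mu(g)\int(\sigma^{2q}-\sigma_g^{2q})(\sigma^{p-2q}-\sigma_g^{p-2q}).$$
Now $p-2q>0$, and $x^u-y^u\geq\min(1,u)x^{u-1}(x-y)$ whenever $x>y\geq0$ and $u>0$. This proves the claim.

\medskip
By (i) and Claim \ref{claim:energy}, $D(s)\lesssim I$ for every $s\in S$. Let $\theta\in(0,1)$, and let $c$ be the cocycle associated to $\theta\sigma$ by Lemma \ref{lem:bump}. H\"older's inequality gives
$$\|c(s)\|^2\lesssim\theta^{p-2}\|\sigma\|^{p-2}L^2+\theta^pI\qquad(s\in S).$$
Averaging the first inequality of the lemma over $\mu$ and using (ii), we obtain
$$\theta^{p-2}I\lesssim\theta^{p-2}\|\sigma\|^{p-2}L^2+\theta^pI+B^p.$$
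Fix $\theta$, depending only on $p$ and $M$, so small that the term $\theta^pI$ can be absorbed into the left-hand side. Since $\|\sigma\|^p\lesssim nI$, it follows that
$$nI\lesssim nL^2(nI)^{1-2/p}+nB^p.$$
Hence $nI\lesssim n^{p/2}L^p+nB^p$, and Claim \ref{claim:mart} completes the proof.
\end{proof}

\section{Application to wreath products}\label{sec:wreath}

In this section, $G$ is non trivial and $H$ is infinite. They are endowed with finite symmetric generating sets $S_G,S_H$ containing $1$. An element of $G\wr H$ is a pair $(\varphi,x)$, where $\varphi:H\to G$ has finite support and $x\in H$ is the \emph{cursor}. Let $\tour(\varphi,x)$ be the length of a shortest closed path in $H$ visiting $\supp(\varphi)\cup\{1,x\}$. Then
\begin{equation}\label{eq:length}
|(\varphi,x)|\asymp\tour(\varphi,x)+\sum_{y\in H}|\varphi(y)|.
\end{equation}

\subsection{The upper bound}

We state the upper bound in a form which will also apply to graph products. Let $w\mapsto\bar w$ denote the canonical morphism $G\ast H\to G\wr H$.

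\begin{prop}\label{prop:upper}
Suppose that an $L^p$-cocycle $b$ of $G\ast H$ satisfies $\|b(w)\|\gtrsim|\bar w|^\beta$, where $0<\beta\leq1$. Then $\beta\leq\gamma_p^+(G)$ if $H$ is virtually cyclic, and $\beta\leq\gamma_p(G)$ otherwise.
\end{prop}

We will apply Theorem \ref{thm:Ros} to a random walk which mostly uses generators but sometimes makes a long jump in $G$. Let $\ell\geq1$ and $t\geq2$ be integers, and let $\nu$ be a finitely supported symmetric probability measure on $\{g\in G\mid|g|\geq\ell\}$. Denoting by $u_G,u_H$ the uniform measures on $S_G,S_H$, set
\begin{equation}\label{eq:mu}
\lambda=\frac1t\nu+\Big(1-\frac1t\Big)u_G\qquad\text{and}\qquad\mu=\frac{\lambda+u_H}2.
\end{equation}
The next two lemmas show that the long jumps do not cancel. Their constants do not depend on $\ell$, $t$ or $\nu$.

\begin{lemma}\label{lem:onelamp}
The $\lambda$-random walk $(Y_j)$ on $G$ satisfies $\Prob(|Y_j|\geq\ell/8)\gtrsim j/(t+j)$.
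\end{lemma}

\begin{proof}
Set $\epsilon=\Prob(|Y_j|\geq\ell/8)$ and let $i\leq j$. Conditioning on the last $j-i$ steps, we find $z\in G$ with $\Prob(|Y_iz|\geq\ell/8)\leq\epsilon$. By symmetry, $Y_{2i}$ has the law of $(Y_iz)(Y_i'z)^{-1}$, where $Y_i'$ is an independent copy of $Y_i$. Hence $\Prob(|Y_{2i}|\geq\ell/4)\leq2\epsilon$ for every $i\leq j$.

Let $\tau$ be the first $i$ with $|Y_{2i}|\geq\ell/2$. If $\tau=i\leq j$, then $|Y_{2j}|\geq\ell/4$ or $|Y_{2i}^{-1}Y_{2j}|\geq\ell/4$, and the latter event is independent of $\{\tau=i\}$. So $\Prob(\tau\leq j)\leq4\epsilon$. On the other hand, $\tau\leq j$ as soon as one of the $j$ independent increments $Y_{2i-2}^{-1}Y_{2i}$ has length at least $\ell$. Each does with probability at least $\lambda(1)/t\gtrsim1/t$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:manylamps}
Let $N\geq1$ be an integer and $n=Nt$. If $H$ is virtually cyclic, assume that $t\geq N$. With probability $\gtrsim1/\log2n$, the $\mu$-random walk satisfies $|\bar W_n|\gtrsim N\ell/\log2n$.
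\end{lemma}

\begin{proof}
At each step, a fair coin decides between a $\lambda$-step and a $u_H$-step. Let $L(y)$ be the number of $\lambda$-steps made while the cursor is at $y$.

The cursor performs a lazy symmetric random walk on $H$. Its return probability at time $k$ is $\lesssim k^{-d/2}$ if the balls of radius $\rho$ have cardinality $\gtrsim \rho^d$ \cite[Corollary 14.5]{Woe}. This always applies with $d=1$, and it applies with $d=2$ if $H$ is not virtually cyclic \cite{WD}. Since $\sum L(y)^2$ is at most the number of pairs of times at which the cursor has the same position, $\E\sum L(y)^2\lesssim nR$, where $R=\sqrt n$ if $H$ is virtually cyclic and $R=\log2n$ otherwise. In both cases $R\leq t\log2n$. By Markov's inequality, with probability at least $1/4$ we have
$$\sum L(y)\geq n/2\qquad\text{and}\qquad\sum L(y)^2\lesssim nt\log2n.$$

Condition on such an outcome of the coins and of the $u_H$-steps. The lamps of $\bar W_n$ are now independent, and the lamp at $y$ has the law of $Y_{L(y)}$. Let $Z$ be the number of lamps of length at least $\ell/8$. By Lemma \ref{lem:onelamp} and the Cauchy--Schwarz inequality, its mean $m$ satisfies
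$$m\gtrsim\sum_y\frac{L(y)}{t+L(y)}\geq\frac{(\sum L(y))^2}{t\sum L(y)+\sum L(y)^2}\gtrsim\frac N{\log2n}.$$
As $\E Z^2\leq m^2+m$, the Paley--Zygmund inequality gives $\Prob(Z\geq m/2)\geq m/(4m+4)$. We conclude because $|\bar W_n|\geq Z\ell/8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}.]
Fix $0<\beta'<\beta$. Call a Hilbert cocycle $c$ of $G$ \emph{normalised} if $\|c(s)\|\leq1$ for every $s\in S_G$.

\begin{claim}\label{claim:scale}
Let $N,\ell\geq1$ be integers and set $A=(N\ell)^{\beta'}$. If $H$ is virtually cyclic, assume that $A>N$. There exists a normalised Hilbert cocycle $c_{N,\ell}$ of $G$ such that, uniformly in $N$ and $\ell$,
$$N^{1/p}\|b(g)\|+N^{1/2}\|c_{N,\ell}(g)\|\gtrsim A\qquad\text{for every $g\in G$ with }\ell\leq|g|<2\ell.$$
\end{claim}

If $A^2\leq N$, or if $N\ell$ is below any fixed threshold, the bounded cocycle works. So assume that $A^2>N$ and that $N\ell$ is large. Set $t=\lceil A^2/N\rceil\geq2$ and $n=Nt\leq2A^2$. Notice that $t\geq N$ in the virtually cyclic case. Consider the finite symmetric set
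$$E=\{g\in G\mid\ell\leq|g|<2\ell,\ N^{1/p}\|b(g)\|<A\},$$
which we may assume to be non empty. It suffices to find a normalised $c$ with $\|c(g)\|^2>t$ for every $g\in E$.

Suppose that there is none. The vectors $(\|c(g)\|^2)_{g\in E}$, for $c$ normalised, form a convex subset of $\mathbb R^E$, as one sees by taking weighted direct sums. This set is disjoint from $(t,\infty)^E$. Separating the two sets by a hyperplane, we get a probability measure $\nu$ on $E$ such that
$$\sum_g\nu(g)\|c(g)\|^2\leq t\qquad\text{for every normalised }c.$$
Averaging $\nu$ with its image under inversion, we may take it symmetric.

The measure $\mu$ defined on $G\ast H$ by \eqref{eq:mu} now satisfies the hypotheses of Theorem \ref{thm:Ros}, with $S=S_G\cup S_H$ and $M=4\,\#S$. By the definition of $E$, $\sum\mu(g)\|b(g)\|^p\lesssim1+A^p/n$. Therefore
$$\E\|b(W_n)\|^p\lesssim A^p=(N\ell)^{\beta'p}.$$
But Lemma \ref{lem:manylamps} gives $\E\|b(W_n)\|^p\gtrsim(N\ell)^{\beta p}/(\log2n)^{\beta p+1}$. As $n\leq2(N\ell)^2$, this is impossible for $N\ell$ large. The claim is proved.

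\medskip
Let $c$ be the direct sum of the cocycles $c_{2^i,2^j}/((i+1)(j+1))$, over all the pairs $i,j\geq0$ covered by the claim. The sum converges on the generators, hence everywhere. Given $n\geq1$ and $g\neq1$, choose $i,j$ with $2^i\leq n<2^{i+1}$ and $2^j\leq|g|<2^{j+1}$. If this pair is covered, then
$$n^{1/p}\|b(g)\|+n^{1/2}\|c(g)\|\gtrsim(n|g|)^{\beta'}/\log^2(2n|g|).$$
If it is not, then $H$ is virtually cyclic and $n\gtrsim(n|g|)^{\beta'}$. Since $\beta'<\beta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{The lower bound}

The first term of \eqref{eq:length} can be captured independently of the lamp-group. The next lemma is an equivariant version of a randomisation argument of Naor and Peres \cite[Lemma 2.1]{NP2}.

\begin{lemma}\label{lem:lamps}
Let $G'$ be a non trivial finitely generated group and $0<\beta<\alpha_p^*(G'\wr H)$. Then $G\wr H$ has an $L^p$-cocycle $b$ with $\|b(w)\|\gtrsim\tour(w)^\beta$.
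\end{lemma}

\begin{proof}
Let $G'\wr H$ act on an $L^p$-space $B$ with a cocycle $b'$ satisfying $\|b'(\cdot)\|\gtrsim|\cdot|^\beta$. Fix $s\in G'\setminus\{1\}$ and endow $\mathcal E=\{1,s\}^{H\times G}$ with the uniform product measure. The group $G\wr H$ acts on $H\times G$ by $(\varphi,x)(y,g)=(xy,\varphi(xy)g)$. For $\epsilon\in\mathcal E$, define
$$\Theta_\epsilon(\varphi,x)=\left(y\mapsto\epsilon(y,1)^{-1}\epsilon(y,\varphi(y)),\ x\right)\in G'\wr H.$$
We have $\Theta_\epsilon(ww')=\Theta_\epsilon(w)\Theta_{\epsilon\circ w}(w')$. So $(w\cdot f)(\epsilon)=\Theta_\epsilon(w)\cdot f(\epsilon\circ w)$ defines an affine isometric action on $L^p(\mathcal E;B)$. Its cocycle satisfies $\|b(w)\|^p=\E\|b'(\Theta_\epsilon(w))\|^p$.

The support of the lamps of $\Theta_\epsilon(\varphi,x)$ is a uniform random subset of $\supp(\varphi)$. Concatenating the tours of a subset and of its complement gives a tour of the whole set. Thus $\tour(\Theta_\epsilon(w))\geq\tour(w)/2$ with probability at least $1/2$.
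\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wreath}.]
In $\Z_2\wr H$ we have $|w|\lesssim\tour(w)+1$. So Lemma \ref{lem:lamps}, applied to the lamp-groups $\Z_2$ and $G$, gives $\alpha_p^*(\Z_2\wr H)\geq\alpha_p^*(G\wr H)$. Together with Proposition \ref{prop:upper}, this proves the upper bounds.

Let $b,c$ be cocycles of $G$ satisfying \eqref{eq:mixed}. Then
$$(\varphi,x)\mapsto(b(\varphi(y)))_{y\in H}\qquad\text{and}\qquad(\varphi,x)\mapsto(c(\varphi(y)))_{y\in H}$$
are cocycles of $G\wr H$, with values in an $\ell^p$-sum and in an $\ell^2$-sum respectively. View both as $L^p$-cocycles, and take their direct sum with the cocycle given by Lemma \ref{lem:lamps} for $G'=\Z_2$. By \eqref{eq:length} and Lemma \ref{lem:sum},
\begin{equation}\label{eq:lower}
\alpha_p^*(G\wr H)\geq\min\left(\gamma_p(G),\alpha_p^*(\Z_2\wr H)\right)\qquad\text{for every }H.
\end{equation}

If $H$ is virtually cyclic, then $\Z_2\wr H$ is amenable and quasi-isometric to some $F\wr\Z$ with $F$ finite. So its equivariant Hilbert compression is $1$, by \cite{Tes} and \cite[Proposition 4.4]{CTV}. Thus Lemma \ref{lem:lamps} applies with any exponent smaller than $1$. Since $\#\supp(\varphi)\leq\tour(\varphi,x)+1$, this cocycle and the bounded one account for the extra term in Lemma \ref{lem:sum}, up to an arbitrarily small loss in the exponent. The same construction therefore gives $\alpha_p^*(G\wr H)\geq\gamma_p^+(G)$.
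\end{proof}

\subsection{Bases acting on CAT(0) cube complexes}

It remains to estimate the compression of the lamplighter group.

\begin{prop}\label{prop:cubical}
If $H$ acts on a CAT(0) cube complex with an orbit map of compression $\alpha$, then $\alpha_2^*(\Z_2\wr H)\geq\alpha/2$.
\end{prop}

As in \cite{CSV}, we record the lamps lying in regions which avoid the cursor. Our regions are the cells cut out by a random set of walls; such partitions are used for another purpose in \cite{MR}.

\begin{proof}
We may assume that $\alpha>0$. Fix $0<\alpha'<\alpha$. Pull the hyperplanes back to $H$ by the orbit map, and add the walls separating a single point from its complement. We get an $H$-invariant family of walls such that the number of walls separating distinct points $y,y'$ is $\gtrsim d(y,y')^{\alpha'}$ and $\lesssim d(y,y')$.

Given $j\geq0$, keep each wall independently with probability $2^{-j}$. The kept walls cut $H$ into \emph{cells}. The \emph{state} of $(\varphi,x)$ at a cell $P$ is the symbol $\ast$ if $x\in P$, and the restriction $\varphi_{|P}$ otherwise. Let $\psi_j(w,w')$ be the expected number of cells at which $w$ and $w'$ have different states. This kernel is finite and left-invariant. It is the square of a Hilbertian pseudo-distance, being an average of sums of $\{0,1\}$-valued pseudo-distances. Moreover, $\psi_j(1,s)\lesssim2^{-j}$ for $s\in S_H$, and $\psi_j(1,s)=0$ for the generator $s$ of $\Z_2$. Hence there is a Hilbert cocycle with
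$$\|c(w)\|^2=\sum_{j\geq0}\frac{2^j}{(j+1)^2}\psi_j(1,w).$$

Let $w=(\varphi,x)$, $F=\supp(\varphi)\cup\{1,x\}$ and $D=\tour(w)$, and assume that $D>0$. Enumerate $F=\{y_1,\dots,y_m\}$ so that each $y_n$, $n\geq2$, is at maximal distance $r_n$ from the previous points. Then $y_1,\dots,y_n$ are pairwise at distance at least $r_n$. There is a tree of length $\sum r_n$ spanning $F$, so $\sum r_n\geq D/2$. As $m\leq D$, some $n\geq2$ satisfies $nr_n\gtrsim D/\log D$.

Let $k$ be the least number of walls separating two of $y_1,\dots,y_n$, so that $r_n^{\alpha'}\lesssim k\lesssim D$. Take the largest $j$ with $2^j\leq\max(1,k/(2\log n))$. With probability at least $1/2$, these $n$ points lie in distinct cells. Indeed, this is certain if $j=0$, and otherwise it fails with probability at most $\binom n2e^{-k/2^j}\leq1/2$. The states of $1$ and $w$ differ at every cell which meets $F$ and does not contain $1$. So $\psi_j(1,w)\geq(n-1)/2$, and
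$$\|c(w)\|^2\gtrsim\frac{nr_n^{\alpha'}}{\log^3D}\gtrsim\frac{D^{\alpha'}}{\log^4D}.$$
Since $|w|\lesssim\tour(w)+1$, adding the bounded cocycle concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubical}.]
The inequality follows from \eqref{eq:lower} and Proposition \ref{prop:cubical}. The equality follows from Theorem \ref{thm:wreath}, since $\gamma_p(G)\leq1/2$.
\end{proof}

\section{Application to graph products}\label{sec:GP}

We first strengthen the general combination theorem, using the vocabulary of \cite[Section 5]{Gen}.

\begin{prop}\label{prop:QM}
Let a group act topically-transitively on a quasi-median graph $X$, with cliques of reference $\mathcal C=\mathcal C_1\sqcup\mathcal C_2$. Assume that $\mathcal C_1$ is finite and that its cliques have finitely generated stabilisers. Assume also that the cliques of $\mathcal C_2$ have finite stabilisers and uniformly bounded cardinalities. Then the metric $\delta$ of \cite[Proposition 5.37]{Gen} satisfies
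$$\alpha_p^*(X,\delta)\geq\min\Big(\frac12,\ \min_{C\in\mathcal C_1}\gamma_p(\mathrm{stab}(C))\Big).$$
\end{prop}

\begin{proof}
We use the following construction from the proof of \cite[Proposition 5.37]{Gen}. Given vertices $x,y$, each separating hyperplane labelled by some $C\in\mathcal C_1$ determines a non trivial element $g_i\in\mathrm{stab}(C)$. If $m$ counts the other separating hyperplanes, then $\delta(x,y)=m+\sum|g_i|$. For any $q\geq1$, choose $L^q$-cocycles $b$ of the stabilisers of the cliques of $\mathcal C_1$, and send the cliques of $\mathcal C_2$ to unit equilateral sets. The construction then yields an equivariant map $f$ to an $L^q$-space with
$$\|f(x)-f(y)\|^q=m+\sum\|b(g_i)\|^q.$$

Perform it with $q=p$ and with $q=2$, starting from cocycles satisfying \eqref{eq:mixed}. View the second map as a map to an $L^p$-space, and take the direct sum. Since $\mathcal C_1$ is finite, a definite proportion of $\delta(x,y)$ comes either from $m$ or from a single stabiliser. In the first case, the Hilbertian part has norm at least $m^{1/2}$. In the second case, Lemma \ref{lem:sum} applies.
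\end{proof}

Consequently, in the estimates \cite[Theorems 1.8 and 1.11]{Gen} for diagram products and right-angled graphs of groups, $1/p$ and $\alpha_p^*(G)$ can be replaced with $1/2$ and $\gamma_p(G)$ respectively, trivial factors being omitted.

\begin{proof}[Proof of Theorem \ref{thm:GP}.]
The graph product, with its word metric, is one of the spaces $(X,\delta)$ above \cite[Section 8.2]{Gen}. This gives the lower bound. (The required cocycles are also constructed directly in \cite[Proposition 3.3]{AD}.)

Fix a vertex $v$. If $G_v$ is finite or virtually cyclic, then $\gamma_p(G_v)=1/2$ by Proposition \ref{prop:estimates}, and $\alpha_p^*(\Gamma\mathcal G)\leq1/2$ by \eqref{eq:AD}. Otherwise, choose a vertex $u\neq v$ which is not adjacent to $v$, and an element $s\in G_u\setminus\{1\}$. Consider the morphism $G_v\ast G_v\to\Gamma\mathcal G$ which is the inclusion on the first factor and the conjugation by $s$ on the second. By the normal form in the retract $G_u\ast G_v$, it does not decrease word lengths. Pulling cocycles back and applying Proposition \ref{prop:upper} with $G=H=G_v$, we get $\alpha_p^*(\Gamma\mathcal G)\leq\gamma_p(G_v)$.
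\end{proof}

Corollary \ref{cor:half} now follows from Proposition \ref{prop:estimates}, because $\alpha_p^*(\Lambda)=\gamma_p(G)$ in both of its cases.

\section{Examples}\label{sec:ex}

\subsection{The mixed compression is not determined by the $L^p$-compression}

We construct a finitely generated group $G$ such that
\begin{equation}\label{eq:example}
\alpha_p^*(G)\geq\frac12\qquad\text{and}\qquad\alpha_2^*(G)\leq\frac p{3p-2}<\frac12.
\end{equation}
Since $\alpha_p^*(\mathbb F_2)=\alpha_2^*(\mathbb F_2)=1/2$ \cite[Remark 2.2]{NP1}, Proposition \ref{prop:estimates} then shows that $G\times\mathbb F_2$ satisfies Proposition \ref{prop:exG}. Our group is a variant of the diagonal products of Brieussel and Zheng. They used these products to find a group with $\alpha_p^*>\alpha_2^*=2/3$ \cite[Theorem 1.4]{BZ}; we need the two compressions to lie on either side of $1/2$.

\paragraph{Finite pieces.} Primes denote commutator subgroups. The group $\mathrm{SL}_3(\Z)$ is perfect, has property (T), and is generated by finitely many involutions $r_1,\dots,r_d$ (an elementary matrix is a product of two involutions). Let $(e_j)$ be the standard basis of $\Z_2^d$. The involutions $(r_j,e_j)$ generate $\mathrm{SL}_3(\Z)\times\Z_2^d$, hence also
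$$Q_i=\mathrm{SL}_3(\Z/2^i\Z)\times\Z_2^d.$$
We have $Q_i'=\mathrm{SL}_3(\Z/2^i\Z)$ and $\#Q_i\asymp2^{8i}$. By property (T), the $Q_i$ are expanders, so $\mathrm{diam}(Q_i)\lesssim i$. Likewise, the lazy random walk on $Q_i'$ driven by the elementary matrices has a spectral gap $\eta>0$ independent of $i$ \cite[Section 6.1]{BHV}.

Given a large integer $k$, set $l=\lceil k^{1-2/p}\rceil$ and $E=Q_l$. Choose $P$ among the $Q_i$ with $\#P\asymp k$, and set $K=E\wr P$. The group $K$ is generated by $m=2d$ involutions $a_1,\dots,a_m$, whose images form a basis of $K/K'=\Z_2^m$. Moreover,
\begin{equation}\label{eq:K}
|(\varphi,x)|\lesssim l\,(1+\#\supp(\varphi))\qquad\text{in }K.
\end{equation}
Here and below, constants do not depend on $k$.

\paragraph{The group.} Consider $\Lambda_k=K^{\Z/mk\Z}\rtimes\Z$. We mark it with the shift $\tau$ and with the elements $a_i$, where $a_i$ is placed at the position $ik$. Also, mark $\Lambda_\infty=\Z_2^m\wr\Z$ with its standard generators $\tau,a_1,\dots,a_m$. Choose a sequence $(k_n)$, with associated groups $K_n$, such that
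$$k_{n+1}\geq\sum_{j\leq n}3mk_j\,\mathrm{diam}(K_j).$$
Let $G$ be the subgroup of $\Lambda_\infty\times\prod_n\Lambda_{k_n}$ generated by the diagonal elements $\tau,a_1,\dots,a_m$. Let $M$ be the kernel of $G\to\Lambda_\infty$, and set $M_n=(K_n')^{\Z/mk_n\Z}$.

\begin{lemma}\label{lem:metric}
We have $M=\bigoplus_nM_n$. If the last non trivial coordinate of $u\in M$ is $f\in M_n$, and if $h=\max_z|f(z)|$, then $k_n(h-1)\leq|u|\lesssim k_nh$.
\end{lemma}

\begin{proof}
Set $a_{i,x}=\tau^xa_i\tau^{-x}$. In $\Lambda_k$, this is $a_i$ placed at the position $x+ik$. The elements of $M$ are the products of the $a_{i,x}$ in which each of these letters occurs an even number of times. The $n$-th coordinate of such a product lies in $M_n$. It is trivial if the indices $x$ involved differ by less than $k_n$, because distinct letters then occupy distinct positions. So $M\subset\bigoplus M_n$.

Conversely, let $f\in M_n$, and write each $f(z)$ as a shortest word in the $a_i$. Let the cursor make $h$ round trips between $0$ and $mk_n-1$, appending to every lamp its next letter during each trip. This defines a word of length at most $3mk_nh$. It lies in $M$, because each $a_i$ occurs an even number of times in any word representing an element of $K_n'$. Its $n$-th coordinate is $f$, and its later coordinates are trivial. By induction, $M_1\times\dots\times M_n$ is contained in $G$ and has diameter at most $k_{n+1}$. Correcting the earlier coordinates gives $|u|\leq3mk_nh+k_n$.

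Finally, the cursor must travel a distance at least $k_n$ between two multiplications of a given lamp by distinct involutions. This gives the lower bound.
\end{proof}

\begin{lemma}
$\alpha_p^*(G)\geq1/2$.
\end{lemma}

\begin{proof}
Fix $n$, and write $k=k_n$ and $K=K_n$. The group $K$ acts by permutations on $\mathcal H=\ell^2(P\times E)\oplus\ell^2(K)$. The vector $v_0=\mathbf 1_{P\times\{1\}}\oplus\delta_1$ satisfies $\|gv_0-v_0\|^2=2\#\supp(\varphi)+2$ for every $g=(\varphi,x)\neq1$. The vector $v_i=(v_0+a_iv_0)/2$ is fixed by $a_i$, and $\|v_i-v_0\|\leq1$. Define $v:\Z/mk\Z\to\mathcal H$ by $v(ik)=v_i$ for $1\leq i\leq m$, and by affine interpolation in between.

The component of $v(z)$ in $\ell^2(K)$ equals $1/2$ at the identity and vanishes on $K'\setminus\{1\}$. So, by \eqref{eq:K}, every $g\in K'\setminus\{1\}$ satisfies
$$\|gv(z)-v(z)\|\geq\max\left(1/2,\ \|gv_0-v_0\|-2\right)\gtrsim(|g|/l)^{1/2}.$$
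The group $\Lambda_k$ acts linearly on $\ell^p(\Z/mk\Z;\mathcal H)$, which embeds equivariantly into an $L^p$-space. Set $b_n(g)=k^{1-1/p}(gv-v)$. Then $b_n(a_i)=0$ and $\|b_n(\tau)\|\leq2m^{1/p}$. For $f\in M_n$ with $h=\max|f(z)|$, we have
$$\|b_n(f)\|\gtrsim k^{1-1/p}(h/l)^{1/2}\asymp(kh)^{1/2}.$$

Hence $b=\bigoplus b_n/n$ is an $L^p$-cocycle of $G$. Fix $0<\beta<1/2$. As $n\lesssim\log k_n$, Lemma \ref{lem:metric} gives $\|b(u)\|\gtrsim|u|^\beta$ for $u\in M$. Any $g\in G$ can be written as $g'u$, where $u\in M$ and $|g'|$ is the length $R$ of the image of $g$ in $\Lambda_\infty$. Therefore $|g|^\beta\lesssim R+\|b(g)\|$. We conclude by adding a cocycle pulled back from $\Lambda_\infty$, since $\alpha_p^*(\Lambda_\infty)=1$.
\end{proof}

\begin{lemma}
$\alpha_2^*(G)\leq p/(3p-2)$.
\end{lemma}

\begin{proof}
Let $c$ be a Hilbert cocycle of $G$, with linear part $\pi$. Write $k=k_n$ and consider the finite subgroup $U=(E')^{P\times\Z/mk\Z}$ of $M_n$. We call the sets $P\times\{z\}$ its \emph{columns}. Define two random elements of $U$:
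\begin{itemize}
\item $X$ is obtained by choosing a uniform site in every column and making one step of the lazy walk on $E'$ there, all the choices being independent;
\item $Y$ is uniform in $(E')^P$ on one uniformly chosen column, and trivial elsewhere.
\end{itemize}
By Lemma \ref{lem:metric}, $|X|\lesssim k\log k$. Since $\log\#(E')^P\asymp kl$, at least half of the elements of $(E')^P$ have length $\gtrsim kl$ in $K$. So $|Y|\gtrsim k^2l\asymp k^{3-2/p}$ with probability at least $1/2$.

The averaging operators of the lazy walks at the various sites are self-adjoint and commute. Each has finite spectrum, contained in $[0,1-\eta]\cup\{1\}$, and its fixed vectors are those of the corresponding copy of $E'$. Consider a joint eigenspace, and let $e$ be the number of columns containing a site whose eigenvalue is not $1$. On this eigenspace,
$$\E\pi(Y)=1-\frac e{mk}\qquad\text{and}\qquad\E\pi(X)\leq\Big(1-\frac\eta{\#P}\Big)^e.$$
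As $e\leq mk$ and $\#P\asymp k$, we deduce that $1-\E\pi(Y)\lesssim1-\E\pi(X)$ as operators. Because $U$ is finite, there is a vector $\xi$ with $c(u)=\xi-\pi(u)\xi$ on $U$, so that $\|c(u)\|^2=2\langle(1-\pi(u))\xi,\xi\rangle$. Hence
$$\E\|c(Y)\|^2\lesssim\E\|c(X)\|^2\lesssim(k\log k)^2.$$
Thus some $g\in G$ satisfies $|g|\gtrsim k^{3-2/p}$ and $\|c(g)\|\lesssim k\log k$. It remains to let $n\to\infty$.
\end{proof}

This proves \eqref{eq:example}, and so Proposition \ref{prop:exG}.

\begin{remark}
Hilbert cocycles also matter over $\Z$. Suppose that $G$ is infinite and that $h=\alpha_2^*(G)\geq p/(2p-2)$. Then $\alpha_p^*(G\wr\Z)=2h/(2h+1)$, whatever the value of $\alpha_p^*(G)$. Indeed, the lower bound on $\gamma_p^+(G)$ follows from the inequality $n+n^{1/2}\ell^{h'}\geq(n\ell)^{2h'/(2h'+1)}$, valid for $h'\geq1/2$. For the upper bound, take $h'>h$, a long element $g$ with $\|c(g)\|\leq|g|^{h'}$, and $n=\lceil|g|^{2h'}\rceil$; all three terms are then $\lesssim n$.
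\end{remark}

\subsection{A travelling salesman loss for non cubulated bases}

\begin{proof}[Proof of Proposition \ref{prop:exH}.]
Let $K$ be an infinite hyperbolic group with property (T). For $p$ large, $a=\alpha_p^*(K)$ is positive \cite{Yu,Nica}. Set $H=K^m$ with $m\geq2$. Then $\alpha_p^*(H)=a$ and $\alpha_2^*(H)=0$, so Proposition \ref{prop:estimates} gives
$$\gamma_p(H)\geq\min\left(a,\frac{pa}{p-2+2pa}\right)>\frac a{1+2a}.$$
We will show that $\alpha_p^*(\Z_2\wr H)\leq a(1+2/m)/(1+2a)$, which suffices for $m$ large.

Let $b$ be an $L^p$-cocycle of $\Z_2\wr H$, with linear part $\pi$. Write $x^{(i)}$ for the copy of $x\in K$ in the $i$-th factor. If $s$ is a generator of another factor, then
$$\pi(s)b(x^{(i)})-b(x^{(i)})=\pi(x^{(i)})b(s)-b(s)$$
is bounded. By \cite[Theorem A]{BFGM}, an isometric representation of $K$ on an $L^p$-space has no almost invariant vectors modulo the invariant ones. So $b(x^{(i)})$ stays at bounded distance from the vectors fixed by any other factor. It follows that
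\begin{equation}\label{eq:split}
\Big\|b(z)-\sum_ib(z_i^{(i)})\Big\|\lesssim1\qquad\text{for every }z=(z_1,\dots,z_m)\in H.
\end{equation}

Fix $a'>a$. There are arbitrarily long $g\in K$ such that $\|b(g^{(i)})\|\leq\ell^{a'}$ for every $i$, where $\ell=|g|$. Fix also large powers $u,u'$ of two independent elements of infinite order in $K$. For one of them, say $u$, the projection of $g$ onto its axis lies at bounded distance from $1$. By hyperbolicity, when $\ell$ is large, the points of
$$A=\{u^jg\mid1\leq j\leq\lceil\ell^{2a'/m}\rceil\}$$
are pairwise at distance at least $\ell$. They also satisfy $\|b(x^{(i)})\|\lesssim\ell^{a'}$. Set $N=\#(A^m)\asymp\ell^{2a'}$.

Let $s_z$ be the lamp at $z\in A^m$, and let $L\cong\Z_2^N$ be the group generated by these lamps. If $w$ is the average of $b$ over $L$, then $b(\varphi)=w-\pi(\varphi)w$ on $L$. Order $A^m$ and set
$$P_z=\frac{1+\pi(s_z)}2,\qquad\Delta_z=(1-P_z)\prod_{z'<z}P_{z'}.$$
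As $\prod_z P_z\,w=0$, we have $w=\sum\Delta_zw$. Since $s_z$ is the conjugate of a generator by $z$, the difference $b(s_z)-(1-\pi(s_z))b(z)$ is bounded. Moreover $(1-P_z)w=b(s_z)/2$. So \eqref{eq:split} provides bounded vectors $e_z$ such that
$$w=\sum_{i=1}^m\sum_{x\in A}\Big(\sum_{z\,:\,z_i=x}\Delta_z\Big)b(x^{(i)})+\sum_z\Delta_ze_z.$$

Under the isometric embedding $v\mapsto(\varphi\mapsto\pi(\varphi)v)$ into $L^p(L;L^p)$, the $\Delta_z$ become martingale difference projections. By Burkholder's square function inequalities \cite[Theorem 3.2]{Bur}, every sum of distinct $\Delta_z$ has bounded operator norm, and $\|\sum\Delta_ze_z\|\lesssim N^{1/2}$. Therefore $\|w\|\lesssim\ell^{a'(1+2/m)}$. The element $\prod s_z$ has length at least $(N-1)\ell\gtrsim\ell^{1+2a'}$, while its image under $b$ has norm at most $2\|w\|$. Letting $\ell\to\infty$ and then $a'\to a$ gives the required bound.
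\end{proof}

\section{Open problems}\label{sec:open}

Theorem \ref{thm:wreath} reduces every wreath product to a lamplighter group, but we have not computed the compression of the latter over an arbitrary base. By Proposition \ref{prop:exH}, it can be smaller than $\gamma_p(H)$.

\begin{question}
Can $\alpha_p^*(\Z_2\wr H)$ be expressed in terms of the actions of $H$ alone?
\end{question}

We also do not know whether the estimates of Proposition \ref{prop:estimates} are optimal.

\begin{question}
Which triples $(\alpha_p^*(G),\alpha_2^*(G),\gamma_p(G))$ are realised by finitely generated groups?
\end{question}

\end{document}
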